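\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\nm{N}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\Oc{\mathbb O}
\newcommand\gp{\mathfrak p}
\let\eps\varepsilon
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\begin{document}

\title{Subring subgroups in Chevalley groups of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the root systems $B_n$, $C_n$ and $F_4$, A.\,Stepanov classified the subgroups of a Chevalley
group over a commutative ring $A$ that contain the elementary group over a subring $K\ni\frac12$.
With A.\,Bak he then treated symplectic groups in characteristic $2$.
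Both proofs rest on an identity with constants which is false in type $G_2$.

We solve the problem in type $G_2$ for every pair of commutative rings $K\subseteq A$.
The sandwiches are indexed by pairs of intermediate rings $\Lambda\subseteq R$ such that
$3r,r^3\in\Lambda$ for all $r\in R$. This extends Ya.\,N.\,Nuzhin's theorems on algebraic field
extensions to arbitrary ring extensions. We also show that for $\SL_n$ the standard description
fails already for a finite free extension.
\end{abstract}

\maketitle

\section*{Introduction}

All coefficient rings in this paper are commutative and unital, and subrings contain the unit.
Let $G(\Phi,A)$ be a Chevalley group over a ring $A$ and $E(\Phi,A)$ its elementary subgroup.
Given a subring $K\subseteq A$, the \emph{subring subgroup problem} asks for all groups $H$ with
$$
E(\Phi,K)\le H\le G(\Phi,A).
$$
For classical groups it goes back to Yu.\,I.\,Merzlyakov~\cite[Problem~7.40]{Kourovka}.
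The answer is called \emph{standard} if each such $H$ contains and normalizes $E(\Phi,R)$ for some
intermediate ring $R$.

Algebraic field extensions were treated by Nuzhin~\cite{N83,N13}, and a principal ideal domain in its
field of fractions by Nuzhin and Yakushevich~\cite{NY}. For general extensions the answer depends on
the root system. If $\Phi$ is simply laced, then the extension $F\subset F[t]$ produces free
products, and the answer is not standard~\cite{S10}. If $\Phi$ is doubly laced and $\frac12\in K$,
then it is standard for every $A$~\cite{S12}. In characteristic $2$ form parameters appear; see Bak and
Stepanov~\cite{BS} for symplectic groups and Nuzhin and Stepanov~\cite{NS} for type $B_n$.

The tool behind these positive results is an \emph{identity with constants}: a long root
subgroup commutes with its conjugate by any so-called small element. Such identities are due to
Golubchik and Mikhalev~\cite{GM}, Tomanov~\cite{To} and Gordeev~\cite{Go}; see~\cite{BEST} for a recent
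account. Nesterov and Stepanov~\cite{NeS} showed that the commutation holds in type $F_4$ and fails
in type $G_2$. Thus $G_2$ is the only root system of rank at least $2$ covered neither by~\cite{S10}
nor by~\cite{S12}. We know of no published answer for it even for the extension
$\mathbb Q\subset\mathbb Q(t)$.

\emph{Here we settle the case $\Phi=G_2$, with no condition on the rings.}
From now on $G$ and $E$ refer to this root system.

The primes $3$ and $2$ both affect the answer. Call rings $\Lambda\subseteq R$ a \emph{mixed pair} if
$3r\in\Lambda$ and $r^3\in\Lambda$ for all $r\in R$. This is a subring version of the admissible pairs
of Abe and Suzuki~\cite{AS}. Let $E(R,\Lambda)$ be the group generated by the short root elements with
parameters in $R$ and the long root elements with parameters in $\Lambda$. Denote its commutator
subgroup by $E'(R,\Lambda)$. Let $\pi$ be the special isogeny of $G$ in characteristic $3$, and put
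$$
G(R,\Lambda)=\{g\in G(R)\mid \pi(g\bmod 3R)\in G(\Lambda/3R)\}.
$$
For fields these are the mixed groups of Tits. Over rings with $3=0$ mixed groups were considered by
Smolensky~\cite{Sm}. Our main result is the following.

\begin{ithm}\label{MAIN}
Let $K\subseteq A$ be commutative rings and let $E(K)\le H\le G(A)$. Then there is exactly one mixed
pair $(R,\Lambda)$ with $K\subseteq\Lambda\subseteq R\subseteq A$ for which
$$
E'(R,\Lambda)\le H\le G(R,\Lambda).
$$
\end{ithm}

The second theorem describes the two ends of a sandwich.

\begin{ithm}\label{ENDS}
Let $(R,\Lambda)$ be a mixed pair and let $R$ be a subring of $A$.
\begin{enumerate}
\item The normalizers of $E(R,\Lambda)$ and of $E'(R,\Lambda)$ in $G(A)$ both equal $G(R,\Lambda)$.
\item $E(R,\Lambda)/E'(R,\Lambda)$ is an elementary abelian $2$-group. It is trivial if\/ $\F_2$ is not
a residue field of $R$.
\item If $\Lambda$ is local, then $G(R,\Lambda)=E(R,\Lambda)$.
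\end{enumerate}
\end{ithm}

It follows that the answer is standard for all $A\supseteq K$ if and only if $3$ is invertible in $K$
and $\F_2$ is not a residue field of $K$ (Corollary~\ref{criterion}). When $R=\Lambda$, the quotient
$G(R,\Lambda)/E(R,\Lambda)$ is $K_1(G_2,R)$, which is nilpotent if $R$ has finite Bass--Serre
dimension~\cite{HV}. We neither use nor prove an analogue of this for $R\ne\Lambda$.

We take from~\cite{S12,BS} the idea of using an identity with constants to pass from an arbitrary
element of $H$ to an element of a parabolic subgroup. In type $G_2$ only Gordeev's weaker identity
is available: a long root subgroup is never opposite to its conjugate by a small element.
We compute the resulting commutator in the octonion model. It lies in a unipotent radical, and its
coordinates are \emph{cubic} monomials in the matrix entries of the given element. The new step is to
recover the entries from these monomials. The condition at the prime $3$ then follows by applying
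the same result to the image of $H$ under $\pi$.

For simply laced systems, the results of~\cite{N83,S10} suggest that the answer should be standard at least for
integral extensions. As far as we recall, this expectation is due to Stepanov. It turns out to be false.

\begin{ithm}\label{TYPEA}
Let $F$ be a field, $n\ge3$ and $d\ge n^2-1$. Put $K=F[t^d]$ and $A=F[t]$. There is a group between
$\SL_n(K)$ and $\SL_n(A)$ that has no normal subgroup of the form $E_n(R)$ with
$K\subseteq R\subseteq A$.
\end{ithm}

\subsection*{Notation}
Commutators are $[x,y]=xyx^{-1}y^{-1}$. For a $\Z$-module $M$ we put $M_A=M\otimes A$.
Elements of $G(\Z)$ and their images in $G(A)$ are denoted by the same letters.
A sign $\pm$ never depends on the ring or on the parameters in the formula.

\section{The group $G_2$}

The facts in this section are standard. See~\cite[Appendix~B]{C2} for the octonion model over $\Z$,
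\cite[\S\S4.1,~5.1,~5.2]{C1} for unipotent radicals and the big cell, and~\cite{St} for the relations.

The split octonion algebra $\Oc$ over $\Z$ has a basis $e,f,v_1,v_2,v_3,w_1,w_2,w_3$.
The nonzero products of basis elements are
\begin{gather*}
e^2=e,\quad f^2=f,\quad ev_i=v_if=v_i,\quad fw_i=w_ie=w_i,\quad v_iw_i=e,\quad w_iv_i=f,\\
v_iv_j=-v_jv_i=w_k,\qquad w_jw_i=-w_iw_j=v_k,
\end{gather*}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The algebra is alternative, with unit $1=e+f$.
The element $y=ae+bf+\sum(c_iv_i+d_iw_i)$ has trace $\tr y=a+b$ and norm $\nm(y)=ab-\sum c_id_i$.
The form $(y,z)=\tr(yz)$ is symmetric and unimodular, and $(xy,z)=(x,yz)$. We have
\begin{equation}\label{quad}
y^2=\tr(y)y-\nm(y),\qquad yz+zy=\tr(y)z+\tr(z)y+(y,z)-\tr(y)\tr(z).
\end{equation}
Let $V$ be the kernel of the trace and let $L=\Oc/\Z1$. The form identifies $L$ with the dual of~$V$.

The group $G(A)$ is the automorphism group of the $A$-algebra $\Oc_A$. It preserves the trace and the
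norm and acts on $L_A$ with determinant $1$. By~\cite[\S8]{St}, $G(\Z)=E(\Z)$.

The diagonal torus $T$ acts on $v_i$ and $w_i$ with weights $\eps_i$ and $-\eps_i$, where
$\eps_1+\eps_2+\eps_3=0$. The short roots are $\pm\eps_i$ and the long roots are $\eps_i-\eps_j$.
Put $y_{\eps_i}=v_i$ and $y_{-\eps_i}=w_i$. For a root $\gamma$ and a short root $\mu$ we have
\begin{equation}\label{action}
x_\gamma(t)y_\mu=
\begin{cases}
y_\mu\pm ty_{\mu+\gamma}&\text{if $\mu+\gamma$ is a short root,}\\
y_\mu\pm t(e-f)\pm t^2y_{-\mu}&\text{if }\mu+\gamma=0,\\
y_\mu&\text{otherwise.}
\end{cases}
\end{equation}
More precisely, $x_{\eps_i-\eps_j}(t)$ sends $v_j$ to $v_j+tv_i$ and $w_i$ to $w_i-tw_j$, and fixes the
other six basis vectors. The Weyl group has representatives in $G(\Z)$. They permute the
$y_\mu$ up to sign, and the root elements up to the sign of the parameter. The Weyl group is
transitive on ordered pairs of short roots at an angle of $60^\circ$.

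Take the simple roots $\alpha=\eps_2$ and $\beta=\eps_1-\eps_2$. The highest root is
$\theta=3\alpha+2\beta=\eps_1-\eps_3$. Up to the Weyl group and the order of the arguments,
the nontrivial commutator relations between non-opposite roots are
\begin{align}
[x_\alpha(t),x_\beta(s)]&=x_{\alpha+\beta}(\pm ts)\,x_{2\alpha+\beta}(\pm t^2s)\,
x_{3\alpha+\beta}(\pm t^3s)\,x_\theta(ct^3s^2),\label{c1}\\
[x_\alpha(t),x_{\alpha+\beta}(s)]&=x_{2\alpha+\beta}(\pm2ts)\,x_{3\alpha+\beta}(\pm3t^2s)\,
x_\theta(\pm3ts^2),\label{c2}\\
[x_{\alpha+\beta}(t),x_{2\alpha+\beta}(s)]&=x_\theta(\pm3ts),\label{c3}\\
[x_\beta(t),x_{3\alpha+\beta}(s)]&=x_\theta(\pm ts),\label{c4}
\end{align}
where $c$ is an integer.

The coroot $\theta^\vee$ grades the algebra:
$$
\Oc^{1}=\langle v_1,w_3\rangle,\qquad \Oc^{0}=\langle e,f,v_2,w_2\rangle,\qquad
\Oc^{-1}=\langle v_3,w_1\rangle.
$$
The form pairs $\Oc^i$ with $\Oc^{-i}$. Let $U$ be the unipotent radical of the corresponding parabolic
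subgroup. The group $U(A)$ consists of all $u\in G(A)$ such that $u-1$ maps each $\Oc^i_A$ into
$\sum_{j>i}\Oc^j_A$. Every $u\in U(A)$ is uniquely a product
$$
u=x_\beta(u_0)\,x_{\alpha+\beta}(u_1)\,x_{2\alpha+\beta}(u_2)\,x_{3\alpha+\beta}(u_3)\,x_\theta(u_4).
$$
The last factor is central in $U(A)$, and the coordinates $u_0,\dots,u_3$ are homomorphisms $U(A)\to A$.
By~\eqref{action} they can be read from the formulas
\begin{equation}\label{read}
uv_2=v_2\pm u_0v_1\pm u_1w_3,\qquad uw_2=w_2\pm u_2v_1\pm u_3w_3.
\end{equation}

\section{Mixed groups}

The special isogeny $\pi$ is an endomorphism of the group scheme $G$ over $\F_3$,
see~\cite[\S7.1]{CGP} or~\cite{Sm}. There is a permutation $\gamma\mapsto\gamma'$ of the roots, which
interchanges the two lengths and preserves positivity, such that
$$
\pi(x_\gamma(t))=x_{\gamma'}(\pm t)\ \text{ for long }\gamma,\qquad
\pi(x_\gamma(t))=x_{\gamma'}(\pm t^3)\ \text{ for short }\gamma.
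$$
On the torus, $\pi\bigl(\alpha^\vee(s)\beta^\vee(t)\bigr)=\beta^\vee(s^3)\alpha^\vee(t)$.

Let $(R,\Lambda)$ be a mixed pair. Put $R_\gamma=R$ for short $\gamma$ and $R_\gamma=\Lambda$ for
long $\gamma$. A bar denotes reduction modulo $3R$, so that $\bar\Lambda$ is a subring of $\bar R$.
The formulas for $\pi$ show that
\begin{equation}\label{rootsin}
x_\gamma(t)\in G(R,\Lambda)\iff t\in R_\gamma.
\end{equation}
In particular, $E(R,\Lambda)\le G(R,\Lambda)$. Suppose that the parameters on the left-hand side of one of
\eqref{c1}--\eqref{c4} lie in the appropriate rings $R_\gamma$. Then so do the parameters on the right.
Relation~\eqref{c4} also shows that $E'(R,\Lambda)$ contains all long root elements with parameters in $\Lambda$.

A mixed pair remains mixed after adjoining polynomial variables to both rings, and after
localizing at a multiplicative subset of $\Lambda$.

\begin{lem}\label{local}
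If $\Lambda$ is local, then $G(R,\Lambda)=E(R,\Lambda)$.
\end{lem}

\begin{proof}
Let $\gp$ be the maximal ideal of $\Lambda$. Since $R$ is integral over $\Lambda$, every maximal ideal
of $R$ lies over $\gp$, and so equals $\{r\mid r^3\in\gp\}$. Thus $R$ is local.

The Weyl translates of the big cell $\Omega$ form an open covering of $G$. After multiplying
$g\in G(R,\Lambda)$ by an element of $E(\Z)$ we may therefore assume that $g\in\Omega(R)$, that is,
$$
g=\prod_{\gamma<0}x_\gamma(t_\gamma)\cdot\alpha^\vee(s)\beta^\vee(t)\cdot\prod_{\gamma>0}x_\gamma(t_\gamma),
\qquad t_\gamma\in R,\quad s,t\in R^\times .
$$
Then $\pi(\bar g)$ belongs to $\Omega(\bar R)\cap G(\bar\Lambda)$. This intersection is
$\Omega(\bar\Lambda)$, because $\Omega$ is open and the spectrum of $\bar R$ maps onto that of
$\bar\Lambda$. Coordinates in the big cell are unique for any fixed order of the roots. Hence
$t\in\Lambda$, and $t_\gamma\in\Lambda$ for all long $\gamma$. By integrality $t\in\Lambda^\times$.
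It remains to recall that $\gamma^\vee(r)$ is a product of elements $x_{\pm\gamma}$ with
parameters $\pm r^{\pm1}$ and $\pm1$.
\end{proof}

\section{The level of a subgroup}

In this section $H$ is a subgroup of $G(A)$ containing the image of $E(\Z)$. Consider the additive
groups
$$
\Lambda=\{t\mid x_\beta(t)\in H\},\qquad S=\{t\mid x_\alpha(t)\in H\},\qquad
R=\{u_1\mid u\in H\cap U(A)\}.
$$
By the action of the Weyl group, $\beta$ can be replaced by any long root and $\alpha$ by any short
root. In particular, $S\subseteq R$. The reflection in $\alpha$ shows that $u_1$ can be replaced by
$u_2$. We call $(R,\Lambda)$ the \emph{level} of $H$.

\begin{lem}\label{level}
The level is a mixed pair, $2R\subseteq S$, and $R=\Lambda+S$. If $u\in H\cap U(A)$, then
$u_0,u_3\in\Lambda$.
\end{lem}

\begin{proof}
By~\eqref{c4}, $\Lambda$ is a ring. Let $u\in H\cap U(A)$. Its commutators with $x_\beta(1)$,
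$x_{3\alpha+\beta}(1)$ and $x_{2\alpha+\beta}(1)$ are $x_\theta(\pm u_3)$, $x_\theta(\pm u_0)$ and
$x_\theta(\pm3u_1)$. Hence $u_0,u_3\in\Lambda$ and $3R\subseteq\Lambda$. Consequently, we can make
$u_0=u_3=0$ without leaving $H$ and without changing $u_1,u_2$.

We claim that $u_1=0$ implies $u_2\in S$. We may assume that
$u=x_{2\alpha+\beta}(u_2)x_\theta(u_4)$. Conjugation by $x_{-\beta}(1)$ fixes the first factor and
multiplies the second by $x_{3\alpha+\beta}(\pm u_4)$. So $u_4\in\Lambda$, which proves the claim.

Let $t\in S$ and $r\in R$. Choose $u\in H\cap U(A)$ with $u_0=0$ and $u_1=r$. By~\eqref{c2}, the element
$u'=[x_\alpha(t),u]$ has $u'_1=0$ and $u'_2=\pm2tr$. Thus $2SR\subseteq S$, and in particular
$2R\subseteq S$.

Next, apply~\eqref{c1} with $t\in S$ and $s\in\Lambda$. We get $S\Lambda\subseteq R$, hence
$\Lambda\subseteq R$, and also $t^3\in\Lambda$. The equality $r=3r-2r$ gives $R=\Lambda+S$.
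For $t,t'\in S$ we have $tt'=t(3t')-2tt'\in R$. Therefore $R$ is a ring. Finally, if $r=\lambda+t$ with
$\lambda\in\Lambda$ and $t\in S$, then $r^3=\lambda^3+t^3+3\lambda tr\in\Lambda$.
\end{proof}

\begin{lem}\label{lower}
If $(R,\Lambda)$ is the level of $H$, then $E'(R,\Lambda)\le H$.
\end{lem}

\begin{proof}
Let $r\in R$. The two long root factors of $[x_\alpha(1),x_\beta(3r)]$ lie in $H$, so
$x_{\alpha+\beta}(\pm3r)x_{2\alpha+\beta}(\pm3r)\in H$. Since $2R\subseteq S$, the element
$x_{\alpha+\beta}(\pm r)x_{2\alpha+\beta}(\pm r)$ lies in $H$ for all four choices of signs. Hence
$H$ contains the elements
$$
d_{\gamma\delta}(r)=x_\gamma(r)x_\delta(-r),
$$
where $\gamma,\delta$ are short roots at an angle of $60^\circ$. Let $D\le H$ be generated by these and
by the long root elements with parameters in $\Lambda$. Going around the hexagon of short roots, we see
that the coset $Dx_\gamma(r)$ does not depend on the short root $\gamma$.

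We show that $D$ is normal in $E(R,\Lambda)$. By the last remark it suffices to find, for each
generator $d$ of $D$, one short root $\gamma$ with $x_\gamma(r)dx_\gamma(-r)\in D$ for all $r\in R$.
For a long root element take $\gamma$ orthogonal to its root; then the two elements commute.
For $d=d_{\gamma\delta}(t)$ relation~\eqref{c3} gives
$x_\gamma(r)dx_\gamma(-r)=d\,x_{\gamma+\delta}(\pm3rt)\in D$.

The quotient $E(R,\Lambda)/D$ is the image of $x_\alpha(R)$, so it is abelian.
\end{proof}

\begin{lem}\label{unique}
If $E'(R,\Lambda)\le H\le G(R,\Lambda)$ for a mixed pair $(R,\Lambda)$ in $A$, then this pair is the
level of $H$.
\end{lem}

\begin{proof}
The group $E'(R,\Lambda)$ contains $x_\beta(\Lambda)$. For $r\in R$ it also contains
$[x_\alpha(r),x_\beta(1)]$, whose coordinate $u_1$ is $\pm r$. So the level contains
$(R,\Lambda)$. The reverse inclusions follow from $U(A)\cap G(R)=U(R)$ and from~\eqref{rootsin}.
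\end{proof}

\section{The normalizer}

In this section $(R,\Lambda)$ is any mixed pair. We prove that $G(R,\Lambda)$ normalizes
$E(R,\Lambda)$. For $R=\Lambda$ this is a theorem of Taddei~\cite{Ta}. We follow the same method,
the localization technique of Quillen and Suslin.

\begin{lem}\label{conj}
Fix $y\in\Lambda$, and let $E_m$ be the group generated by all $x_\gamma(y^mc)$ with $c\in R_\gamma$.
For every $g\in E(R,\Lambda)$ there is $m\ge1$ such that $gE_mg^{-1}\le E_1$.
\end{lem}

\begin{proof}
It suffices to prove that $gE_{2m}g^{-1}\le E_m$ for a generator $g=x_\delta(t)$.
If $\gamma\ne-\delta$, then $gx_\gamma(y^mc)g^{-1}\in E_m$ by the commutator relations.
So we only need to write $x_\gamma(y^{2m}c)$, for $\gamma=-\delta$, as a product of generators of
$E_m$ whose roots differ from $\gamma$. By symmetry, $\gamma=\theta$ or $\gamma=\alpha+\beta$.
Use~\eqref{c4} in the first case and~\eqref{c1} in the second, with $t=\pm y^mc$ and $s=y^m$.
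\end{proof}

\begin{prop}\label{normal}
The groups $E(R,\Lambda)$ and $E'(R,\Lambda)$ are normal in $G(R,\Lambda)$.
\end{prop}

\begin{proof}
It is enough to treat $E(R,\Lambda)$. Fix $g\in G(R,\Lambda)$, a root $\gamma$ and $c\in R_\gamma$. The set
$$
I=\{\lambda\in\Lambda\mid gx_\gamma(\lambda\mu c)g^{-1}\in E(R,\Lambda)\text{ for all }\mu\in\Lambda\}
$$
is an ideal of $\Lambda$. We show that no maximal ideal $\gp$ contains it.

By Lemma~\ref{local}, the image of $g$ in $G(R_\gp)$ lies in $E(R_\gp,\Lambda_\gp)$.
Apply Lemma~\ref{conj} to the pair $(R_\gp[y,z],\Lambda_\gp[y,z])$, where $y,z$ are variables.
Over $R_\gp[y,z]$ we get
$$
gx_\gamma(y^mzc)g^{-1}=\prod_i x_{\gamma_i}\bigl(yf_i(y,z)\bigr),\qquad f_i\in(R_{\gamma_i})_\gp[y,z].
$$
Let $s\in\Lambda\setminus\gp$ be a common denominator of the $f_i$. Then $sf_i(sy,z)$ is the image of
some $\tilde f_i\in R_{\gamma_i}[y,z]$. The matrices
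$$
gx_\gamma\bigl((sy)^mzc\bigr)g^{-1}\qquad\text{and}\qquad\prod_i x_{\gamma_i}(y\tilde f_i)
$$
over $R[y,z]$ agree at $y=0$ and agree after localization. So their difference is divisible by $y$ and
is annihilated by some $s'\in\Lambda\setminus\gp$. It therefore vanishes at $y=s'$.
Substituting arbitrary elements of $\Lambda$ for $z$, we obtain $(ss')^m\in I$.
\end{proof}

\section{Inside a parabolic subgroup}

Call $\omega\in\Oc$ a \emph{cube root} if $\tr\omega=-1$ and $\nm(\omega)=1$. Then
$\omega^{-1}=\omega^2=-1-\omega$. It is classical that conjugation by an octonion whose cube is a
nonzero scalar is an automorphism, see~\cite[Chapter~8]{CS}. Hence
$$
h_\omega(y)=\omega y\omega^{-1}
$$
defines an element of $G(\Z)$. Over $\mathbb C$ it is conjugate to a generator of the center of the long
root subgroup $\SL_3$, so it is small in the sense of~\cite{Go}.

The next lemma is an explicit form of the identity with constants in type $G_2$.

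\begin{lem}\label{identity}
Let $\omega_0$ be a cube root and $g\in G(A)$. Put $h=gh_{\omega_0}g^{-1}$, $x=x_\theta(1)$,
$\xi=(g\omega_0,v_1)$ and $\eta=(g\omega_0,w_3)$. Then $u=[x,hxh^{-1}]$ lies in $U(A)$, and
$$
(u_0,u_1,u_2,u_3)=(\pm\eta^3,\ \pm\xi\eta^2,\ \pm\xi^2\eta,\ \pm\xi^3).
$$
\end{lem}

\begin{proof}
Put $\omega=g\omega_0$, so that $hy=\omega y\omega^{-1}$. If $\tr y=0$, then~\eqref{quad} gives
$y\omega^{-1}=-y-y\omega=\omega y-(\omega,y)$. Hence
\begin{equation}\label{hy}
hy=\omega^2y-(\omega,y)\omega .
\end{equation}
Any $y,z\in\Oc^1_A$ satisfy $yz=0$, so $(\omega^2y,z)=(\omega^2,yz)=0$. Therefore
\begin{equation}\label{rankone}
(hy,z)=-(\omega,y)(\omega,z)\qquad\text{for all }y,z\in\Oc^1_A.
\end{equation}

Write $p=v_1$, $q=w_3$ and $r=\eta p-\xi q$. We have $x=1+n$ and $hxh^{-1}=1+n'$, where
$$
n(y)=(y,q)p-(y,p)q,\qquad n'(y)=(y,hq)hp-(y,hp)hq,\qquad n^2=n'^2=0.
$$
By~\eqref{rankone},
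$$
n(hp)=-\xi r,\qquad n(hq)=-\eta r,\qquad n'(p)=-\xi\,hr,\qquad n'(q)=-\eta\,hr.
$$
It follows that $nn'(y)=(y,hr)r$ and $n'n(y)=(y,r)hr$, and that $n(hr)=n'(r)=0$.
So $nn'n=n'nn'=0$, and expanding the commutator gives $u=1+nn'-n'n$.
Since $(\omega,r)=0$, formula~\eqref{hy} yields $hr=-r-\omega r$. Thus
$$
uy=y-(y,\omega r)\,r+(y,r)\,\omega r .
$$
Here $r\in\Oc^1_A$ and $\omega r\in\Oc^0_A+\Oc^1_A$. Hence $u-1$ raises degrees, and $u\in U(A)$.

The component of $\omega$ of degree $-1$ is $\xi w_1+\eta v_3$. So the component of $\omega r$ of
degree $0$ is
$$
(\xi w_1+\eta v_3)(\eta v_1-\xi w_3)=\xi\eta(f-e)-\xi^2v_2+\eta^2w_2 .
$$
Therefore $uv_2=v_2-\eta^2r$ and $uw_2=w_2+\xi^2r$. Now compare with~\eqref{read}.
\end{proof}

Let us call $(p,q)\in V\times V$ an \emph{edge} if $p=\pm\sigma v_1$ and $q=\pm\sigma w_3$ for some
$\sigma\in G(\Z)$ and some choice of signs. A \emph{vertex} is a vector of the form $\pm\sigma v_1$.
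By the action of the Weyl group, any two neighbors in the cycle
\begin{equation}\label{hexagon}
v_1,\ w_3,\ v_2,\ w_1,\ v_3,\ w_2
\end{equation}
form an edge, in either order. Applying $x_{-\eps_2}(1)$ to $(w_3,v_2)$ we get one more edge,
\begin{equation}\label{extra}
p_*=w_3\pm v_1,\qquad q_*=v_2\pm(e-f)\pm w_2 .
\end{equation}
In particular, the vertices span $V$.

\begin{cor}\label{cubic}
Let $H\le G(A)$ contain the image of $E(\Z)$ and have level $(R,\Lambda)$. For every $g\in H$, every cube
root $\omega$ and every edge $(p,q)$,
$$
(g\omega,p)^3\in\Lambda\qquad\text{and}\qquad(g\omega,p)^2(g\omega,q)\in R .
$$
\end{cor}

\begin{proof}
Since $G(\Z)=E(\Z)$, the group $H$ contains $h_\omega$ and every $\sigma\in G(\Z)$. Replacing $g$ by
$\sigma^{-1}g$, we may assume that $(p,q)=(v_1,w_3)$. The element $u$ of Lemma~\ref{identity}
lies in $H\cap U(A)$, so $u_2\in R$, and $u_3\in\Lambda$ by Lemma~\ref{level}.
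\end{proof}

\section{Proof of Theorems~\ref{MAIN} and~\ref{ENDS}}

We now pass from cubic monomials to matrix entries. The first lemma recovers a single vector up to a scalar.

\begin{lem}\label{vector}
Let $(R,\Lambda)$ be a mixed pair with $\Lambda$ local, and let $B\supseteq R$ be integral over
$\Lambda$. Let $\ell\colon V\to B$ be an additive map whose values generate the unit ideal. Suppose that
$\ell(p)^3\in\Lambda$ and $\ell(p)^2\ell(q)\in R$ for every edge $(p,q)$. Then
$\ell(V)\subseteq\lambda R$ for some $\lambda\in B^\times$ with $\lambda^3\in\Lambda$.
\end{lem}

\begin{proof}
The Jacobson radical $J$ of $B$ contains the maximal ideal of $\Lambda$. So for every vertex $p$,
either $\ell(p)^3\in\Lambda^\times$ or $\ell(p)\in J$. The vertices span $V$, so the first case occurs.
We are free to replace $\ell$ by $\ell\circ\sigma$ with $\sigma\in G(\Z)$. Hence we may assume that
$\lambda=\ell(v_1)$ is a unit.

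Call a vertex $p$ \emph{good} if $\ell(p)$ is a unit lying in $\lambda R$. If $p$ is good and $(p,q)$ is an
edge, then
\begin{equation}\label{spread}
\ell(q)=\ell(p)\cdot\frac{\ell(p)^2\ell(q)}{\ell(p)^3}\in\lambda R .
\end{equation}

The vertex $v_1$ is good, so $\ell(w_3)\in\lambda R$. If $\ell(w_3)\in J$, compose $\ell$ with
$x_{-\eps_2}(1)$. By~\eqref{action} this element fixes $v_1$ and adds $\pm v_1$ to $w_3$. Thus we may
assume that $w_3$ is good. In the same way we make $v_2$ good, using $x_{\eps_1}(1)$, which fixes
$v_1,w_3$ and adds $\pm w_3$ to $v_2$. Then we make $w_1$ good, using $x_{-\eps_3}(1)$, which fixes
$v_1,w_3,v_2$ and adds $\pm v_2$ to $w_1$. By~\eqref{spread}, $\ell$ now maps all six
vectors~\eqref{hexagon} into $\lambda R$.

Finally, consider the edge~\eqref{extra}. If $\ell(p_*)\in J$, compose $\ell$ with
$x_{\eps_2-\eps_1}(1)$. This element preserves the span of the vectors~\eqref{hexagon} and adds the unit
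$\pm\ell(v_2)$ to $\ell(p_*)$. So we may assume that $p_*$ is good. Then $\ell(q_*)\in\lambda R$, whence
$\ell(e-f)\in\lambda R$.
\end{proof}

\begin{prop}\label{upper}
If $H\le G(A)$ contains the image of $E(\Z)$ and has level $(R,\Lambda)$, then $H\le G(R)$.
\end{prop}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$ and put $\omega_i=-f+v_i-w_i$. Then $\omega_i+y$ is a cube root for every $y$
in $\Z v_j+\Z v_k$ or in $\Z w_j+\Z w_k$. These cube roots are primitive vectors of $L$, and they
span $L$. We use only these.

Let $g\in H$. We first show that the matrix of $g$ on $L_A$ has entries in $R$. The entries are
$\Z$-linear combinations of the elements $(g\omega,p)$, with $p$ a vertex. By Corollary~\ref{cubic} they lie in the integral
closure $B$ of $\Lambda$ in $A$. Since the determinant is $1$, the matrix is invertible over $B$.
An element of the $\Lambda$-module $B/R$ is zero if it is zero locally. So we may localize
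$\Lambda\subseteq R\subseteq B$ at a maximal ideal of $\Lambda$, keeping the notation.
Lemma~\ref{vector}, applied to $\ell=(g\omega,\cdot)$, gives
$$
g\omega\in\lambda(\omega)L_R,\qquad\lambda(\omega)\in B^\times,\qquad\lambda(\omega)^3\in\Lambda .
$$

To compare these scalars we use the following remark. Let $m_1,\dots,m_s\in L_R$ be part of a basis of
$L_B$, and let $\sum c_lm_l\in L_R$ with $c_l\in B^\times$. Then $c_l\in R^\times$. Indeed, the maximal minors
of $(m_1,\dots,m_s)$ generate the unit ideal of $B$, and by integrality that of $R$. So this matrix has a
left inverse over $R$, and $c_l\in R\cap B^\times=R^\times$.

Let $(y,y')$ be $(v_j,v_k)$ or $(w_j,w_k)$. The vectors $\omega_i$, $\omega_i+y$, $\omega_i+y'$ are part of a
basis of $L$, and
$$
\omega_i+y+y'=-\omega_i+(\omega_i+y)+(\omega_i+y').
$$
Apply $g$ and divide by $\lambda(\omega_i+y+y')$. The remark shows that the scalars of these four cube
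roots agree modulo $R^\times$. Hence $g$ maps $\omega_i,v_j,v_k,w_j,w_k$ into $\lambda(\omega_i)L_R$.
In particular, $gv_3$ lies in both $\lambda(\omega_1)L_R$ and $\lambda(\omega_2)L_R$. By the remark with $s=1$,
these two modules coincide. The vectors obtained for $i=1,2$ span $L$. So $g=\lambda g_0$, where
$\lambda=\lambda(\omega_1)$ and $g_0$ is a $7\times7$ matrix over $R$. Taking determinants gives
$\lambda^{-7}\in R$. Therefore
$$
\lambda=(\lambda^{-7})^2(\lambda^3)^5\in R,
$$
and the entries of $g$ lie in $R$.

Return to the original rings. We have proved that $(y,g^{-1}p)=(gy,p)\in R$ for all $y\in\Oc$ and $p\in V$.
The form is unimodular, so $g^{-1}V\subseteq\Oc_R$. Since $e=v_1w_1$ and $f=w_1v_1$, it follows that
$g^{-1}\Oc\subseteq\Oc_R$. The same holds with $g^{-1}$ in place of $g$. Thus $g\in G(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $(R,\Lambda)$ be the level of $H$. Clearly $K\subseteq\Lambda$. By Lemmas~\ref{level}
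and~\ref{lower} and Proposition~\ref{upper}, the pair is mixed and $E'(R,\Lambda)\le H\le G(R)$.
Uniqueness is Lemma~\ref{unique}. It remains to prove that $\pi(\bar H)\le G(\bar\Lambda)$, and we may
assume that $\bar R\ne0$.

The group $\pi(\bar H)\le G(\bar R)$ contains every $x_\gamma(1)$. Let $(R^*,\Lambda^*)$ be its level.
By Proposition~\ref{upper} we have $\pi(\bar H)\le G(R^*)$. So it suffices to show that every $c\in R$ with
$\bar c\in R^*$ belongs to $\Lambda$.

Since $2$ is invertible in $R^*$, Lemma~\ref{level} shows that $\pi(\bar H)$ contains the short root
element $\pi(x_\beta(\bar c))$. Thus $H$ contains an element $g=x_\beta(c)k$, where $k\in G(R)$ and
$\pi(\bar k)=1$. In particular, $k\in G(R,\Lambda)$. Put $x=x_{3\alpha+\beta}(1)\in E'(R,\Lambda)$.
By Proposition~\ref{normal}, $k^{-1}xk\in E'(R,\Lambda)\le H$. Hence $H$ contains
$$
g(k^{-1}xk)g^{-1}x^{-1}=[x_\beta(c),x]=x_\theta(\pm c),
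$$
and so $c\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ENDS}]
(1) Let $N$ be the normalizer of $E'(R,\Lambda)$. It contains the normalizer of $E(R,\Lambda)$, which
contains $G(R,\Lambda)$ by Proposition~\ref{normal}. If $x_\beta(t)\in N$, then
$[x_\beta(t),x_{3\alpha+\beta}(1)]\in E'(R,\Lambda)$, so $t\in\Lambda$ by~\eqref{rootsin}. If
$x_\alpha(t)\in N$, then $[x_\alpha(t),x_\beta(1)]\in E'(R,\Lambda)\le G(R)$, so $t\in R$. By
Lemma~\ref{level} the level of $N$ is $(R,\Lambda)$. Theorem~\ref{MAIN} now gives $N\le G(R,\Lambda)$.

(2) Write the quotient additively and let $[r]$ be the class of $x_\alpha(r)$. Long root elements have
class zero. Conjugation by $\beta^\vee(-1)$ gives $2[r]=0$. Conjugation by the Weyl group then shows that
$x_\gamma(r)$ has class $[r]$ for every short $\gamma$. By~\eqref{c1}, $[\lambda(r+r^2)]=0$ for
$\lambda\in\Lambda$. As $R=\Lambda+2R$, the quotient is an image of $R/I$, where $I$ is the ideal generated by
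$2$ and all $r+r^2$. The ring $R/I$ is Boolean, so it is zero unless $R$ maps onto $\F_2$.

(3) This is Lemma~\ref{local}.
\end{proof}

The following corollary shows that both departures from the standard answer are necessary.

\begin{cor}\label{criterion}
The answer to the subring subgroup problem in type $G_2$ is standard for all rings $A\supseteq K$ if and only
if\/ $3\in K^\times$ and\/ $\F_2$ is not a residue field of $K$.
\end{cor}

\begin{proof}
If both conditions hold, then every mixed pair containing $K$ has $R=\Lambda$ and $E'(R,\Lambda)=E(R)$.
So the answer is standard by Theorems~\ref{MAIN} and~\ref{ENDS}.

Conversely, a group that contains and normalizes $E(R)$ has level $(R,R)$, by Theorem~\ref{ENDS}(1) and
Lemma~\ref{unique}. Suppose that $K$ has a residue field $k$ of characteristic $3$. Let
$A=K\oplus k\tau$ with $\tau^2=0$. Then $(A,K)$ is a mixed pair, and $E(A,K)$ has level $(A,K)$ with $A\ne K$.

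Suppose now that $K$ maps onto $\F_2$. Embed $K$ diagonally in $A=K\times\F_2$. The group
$G(\F_2)=E(\F_2)$ has a homomorphism $\chi$ onto $\Z/2$, and $\chi$ kills the long root elements. Let $H$
consist of the pairs in $E(K)\times E(\F_2)$ whose components have the same image in $\Z/2$.
Then $H$ contains $E(K)$ and has level $(A,A)$, but it does not contain $E(A)$.
\end{proof}

\section{Proof of Theorem~\ref{TYPEA}}

As in~\cite{S10}, we construct a free product. The degree of a vector or a matrix over $F[t]$ is the largest
degree of its entries, and $\deg0=-\infty$. Number the coordinates by $0,\dots,n-1$. Define a column $v$ and
a row $\ell$ by
$$
v_j=t^j,\qquad \ell_i=t^{ni}\ \ (i\ge1),\qquad \ell_0=-\sum_{i=1}^{n-1}t^{(n+1)i}.
$$
Then $\ell v=0$, $\deg v=n-1$ and $\deg\ell=n^2-1$.

\begin{lem}\label{degree}
If $g\in\SL_n(K)$ is not scalar, then $\deg(\ell gv)\ge\deg g$.
\end{lem}

\begin{proof}
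Put $M=g-g_{00}\cdot1\ne0$, so that $\ell gv=\ell Mv$. If $\deg g_{00}>\deg M$, then $\det g$ has positive
degree, which is false. Hence $\deg g\le\deg M$. The products $\ell_iv_j$ with $(i,j)\ne(0,0)$ have degrees
$n,n+1,\dots,n^2+n-2$, each occurring once. These $n^2-1$ numbers are distinct modulo $d$.
The nonzero terms $\ell_iM_{ij}v_j$ therefore have distinct degrees, and $\deg(\ell Mv)\ge\deg M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TYPEA}]
Let $X$ be the group of transvections $1+cv\ell$ with $c\in t^{n^2+n}A$, and put
$H=\langle\SL_n(K),X\rangle$. Let $Y$ be the set of vectors $y=\varphi v+y'$ with $0\ne\varphi\in A$ and
$\deg y'<\deg\varphi-\deg\ell$. Such a vector has degree $\deg\varphi+n-1$. Note that $v\in Y$.

Take $y\in Y$, a nonscalar $g\in\SL_n(K)$, and $x=1+cv\ell\ne1$ in $X$. By Lemma~\ref{degree},
$\deg(\ell gy)\ge\deg\varphi+\deg g$. We have $xgy=\psi v+gy$, where $\psi=c\,\ell gy$, and
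$$
\deg\psi\ge n^2+n+\deg\varphi+\deg g,\qquad \deg(gy)\le n-1+\deg\varphi+\deg g .
$$
Hence $xgy\in Y$ and $\deg(xgy)>\deg y$. So every product $x_mg_m\cdots x_1g_1$ of such elements raises the
degree of $v$, and it is not a scalar matrix. It follows that modulo scalars $H$ is the free product of
$X$ and the image of $\SL_n(K)$.

Suppose that $E_n(R)$ is a normal subgroup of $H$, where $K\subseteq R\subseteq A$. For $r\in R$, the elementary
matrix $1+re_{01}$ commutes with $1+e_{01}$. In a free product, the centralizer of a nontrivial element of a
factor lies in that factor. The scalar matrices of $H$ lie in $\SL_n(F)$, so $r\in K$. Thus $R=K$.
But a nontrivial subgroup of a factor is not normal in a free product of two nontrivial groups.
This contradiction proves the theorem.
\end{proof}

\end{document}
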